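\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\OT}{\Omega_T}
\newcommand{\cOT}{\overline{\Omega}_T}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{A blow-up proof of the gradient estimate for parabolic bilateral obstacle problems with unbounded ingredients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Tateyama's H\"older estimate on the space derivative of $L^p$-viscosity solutions of parabolic bilateral obstacle problems. One blow-up argument covers all interior points, whatever their position relative to the coincidence set. The accompanying equi-continuity and existence theorems are also reproved. The oscillation hypothesis in the original statement needs a correction, as is shown by an example.
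\end{abstract}

\noindent{\it Keywords:} fully nonlinear parabolic equations, obstacle problems, blow-up.\\
{\it MSC:} 35B65, 35D40, 35K55, 35R35.

\section{Introduction}

This note concerns $L^p$-viscosity solutions of
\begin{equation}\label{E}
\min\{\max\{u_t+F(x,t,Du,D^2u)-f,\ u-\psi\},\ u-\varphi\}=0\quad\text{in }\OT,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain and $\OT:=\Omega\times(0,T]$. The operator is uniformly parabolic and measurable in $(x,t)$. Its first order coefficient and the function $f$ may be unbounded, and the obstacles $\varphi\le\psi$ may touch each other.

For fully nonlinear parabolic operators, problems with one obstacle were studied by A.~Petrosyan and H.~Shahgholian in \cite{PS,Sh}. L.~F.~Duque \cite{D} treated two separated, time-independent obstacles when $F=F(D^2u)$. Unbounded ingredients were admitted in the elliptic case by S.~Koike and S.~Tateyama \cite{KT}. For \eqref{E} itself, Tateyama \cite{T} obtained global equi-continuity, existence, and a local H\"older estimate on $Du$ when the obstacles are of class $C^{1,\beta_1}$. The last result is the main one, and it is our main subject.

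The gradient estimates in \cite{D,KT,T} are all assembled from an estimate in the non-coincidence set and an estimate at coincidence points. In \cite{T}, each of the two has its own compactness lemma and its own induction over scales. The first requires solving Cauchy-Dirichlet problems with frozen coefficients, and the second is carried out on cylinders reaching into the future. The two are then joined by comparing distances to the coincidence set.

We replace all of this by one argument. At an arbitrary point, we blow up at the first scale where approximation of $u$ by affine functions fails. Each obstacle becomes affine or disappears. If the limit of the solutions touches neither obstacle, it solves an equation with constant coefficients and is therefore affine. If it touches one, it coincides with it and is again affine. Both conclusions contradict the choice of the scale. The argument rests on the maximum principle, the weak Harnack inequality for small first order coefficients, and L.~Wang's estimate for $u_t+G(D^2u)=0$. No estimate for obstacle problems and no gradient estimate for variable coefficients is quoted.

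The ingredients have precedents. Proving Schauder estimates through blow-up and a Liouville theorem is due to L.~Simon \cite{Si}, and we subtract best affine approximations as J.~Serra does in \cite{Se}. A.~Audrito and T.~Kukuljan \cite[Lemma 5.3]{AK} use a blow-up to obtain quadratic growth at contact points of a unilateral problem. The combination of the strong maximum principle with a quadratic barrier in Lemma \ref{liouville} comes from \cite{Sh} and appears also in \cite{D,T}. Truncation at levels between the obstacles and penalization are used in \cite{D,KT,T}. What we add is the observation that coincidence and non-coincidence need not be distinguished until the limit has been taken.

One hypothesis of \cite[Theorem 2.11]{T} has to be corrected. As printed, it restricts the oscillation of $F$ only around points farther than a fixed $\e$ from the coincidence set, and in that form the statement is false. We impose it at each scale $r\le\e$ around points farther than $r$ from that set, which is also what the proof in \cite{T} needs. The other hypotheses and the range of exponents are unchanged; see Remark \ref{correction}.

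Section 2 contains the tools and the statements. Equi-continuity is proved in Section 3 and existence in Section 4. The gradient estimate is proved in Section 5, which uses only Sections 2 and 3.1. The counterexample is in the Appendix.

\section{Preliminaries and main results}

Points of $\R^{n+1}$ are written $z=(x,t)$, and distances are measured by
\[
d((x,t),(y,s)):=\sqrt{|x-y|^2+|t-s|}.
\]
We put $Q_r:=B_r\times(-r^2,0]$ and $Q_r(z):=z+Q_r$. The parabolic boundary is $\partial_p\OT:=\cOT\setminus\OT$, and similarly for $Q_r$. An \emph{affine function} is always a function $\ell(x)=a+\langle b,x\rangle$ of $x$ alone. H\"older spaces refer to $d$. In particular, $\|w\|_{C^{1,\beta}}$ is the sum of $\sup|w|$, $\sup|Dw|$ and the least $K$ such that
\[
|w(y,s)-w(x,t)-\langle Dw(x,t),y-x\rangle|\le K\,d((x,t),(y,s))^{1+\beta}.
\]

Fix $0<\lambda\le\Lambda$. For $X$ in the space $S^n$ of symmetric matrices, let
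\[
\PP^+(X):=\max\{-\mathrm{Tr}(AX):\lambda I\le A\le\Lambda I\},\qquad \PP^-(X):=-\PP^+(-X).
\]
Let $p_1=p_1(n,\Lambda/\lambda)\in[\frac{n+2}2,n+1)$ be the exponent above which the maximum principle holds (see \cite{CKS,KST}). Our standing assumptions are
\begin{equation}\label{Apq}
p_1<p\le q,\quad q>n+2,\quad f\in L^p(\OT),\quad 0\le\mu\in L^q(\OT),
\end{equation}
\begin{equation}\label{AF}
\begin{split}
\PP^-(X-Y)-\mu(z)|\xi-\zeta|&\le F(z,\xi,X)-F(z,\zeta,Y)\\
&\le\PP^+(X-Y)+\mu(z)|\xi-\zeta|
\end{split}
\end{equation}
for $z\in\OT$, $\xi,\zeta\in\R^n$ and $X,Y\in S^n$, and
\begin{equation}\label{Aob}
F(\cdot,0,O)=0,\qquad \varphi,\psi\in C(\OT),\qquad\varphi\le\psi.
\end{equation}
We abbreviate $F[\eta]:=F(\cdot,D\eta,D^2\eta)$, and likewise for other operators, and we set
\[
\LL^\pm_\mu w:=w_t+\PP^\pm(D^2w)\pm\mu|Dw|.
\]
Below, $Q$ is a relatively open subset of a half-space $\R^n\times(-\infty,t_*]$.

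\begin{dfn}[cf. \cite{CKS,KST}]
A function $u\in C(Q)$ is an $L^p$-viscosity subsolution of $u_t+H(z,u,Du,D^2u)=0$ in $Q$ if
\[
\lim_{r\to0}\essinf_{Q_r(z_0)}\{\eta_t+H(\cdot,u,D\eta,D^2\eta)\}\le0
\]
whenever $\eta\in W^{2,1}_{p,\mathrm{loc}}(Q)$ and the maximum of $u-\eta$ over some $Q_r(z_0)\subset Q$ is attained at $z_0$. Supersolutions are defined symmetrically, and a solution is both.
\end{dfn}

Equations and differential inequalities are understood in this sense. Strong solutions, in particular constants, are solutions in this sense \cite{CKS,KST}.

\subsection{Basic properties}

We quote three results on equations without obstacles. In the first two, $h\in L^p$ is nonnegative.

\begin{prop}[maximum principle; \cite{KS}, {\cite[Proposition 2.5]{KST}}]\label{ABP}
If $r\le1$, $w\in C(\overline Q_r)$ and $\LL^-_\mu w\le h$ in $Q_r$, then
\[
\sup_{Q_r}w\le\sup_{\partial_pQ_r}w+Cr^{2-\frac{n+2}p}\|h\|_{L^p(Q_r)},
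\]
where $C$ depends only on $n,\lambda,\Lambda,p,q$ and a bound for $\|\mu\|_{L^q(Q_r)}$.
\end{prop}

Set $L:=10\sqrt n$, $J_r:=B_r\times(-10r^2,-\frac{19}2r^2]$ and $J_r(z):=z+J_r$.

\begin{prop}[weak Harnack inequality; {\cite[Theorem 3.1]{KST}}]\label{WH}
There are $\e_0,\kappa_0>0$ and $C_0\ge1$, depending only on $n,\lambda,\Lambda,p,q$, with the following property. If $r^{1-\frac{n+2}q}\|\mu\|_{L^q(Q_{Lr})}\le\kappa_0$, and $w\ge0$ satisfies $\LL^+_\mu w\ge-h$ in $Q_{Lr}$, then
\[
\Big(\frac1{|J_r|}\int_{J_r}w^{\e_0}\Big)^{1/\e_0}\le C_0\Big(\inf_{Q_r}w+r^{2-\frac{n+2}p}\|h\|_{L^p(Q_{Lr})}\Big).
\]
\end{prop}

\begin{prop}[{\cite[Theorem 4.8]{W}}, {\cite[Proposition 5.4]{CKS}}]\label{Wang}
There are $\hat\beta\in(0,1)$ and $C>0$, depending only on $n,\lambda,\Lambda$, with the following property. If $G(O)=0$ and $\PP^-(X-Y)\le G(X)-G(Y)\le\PP^+(X-Y)$ for $X,Y\in S^n$, then every viscosity solution of $w_t+G(D^2w)=0$ in $Q_1$ satisfies
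\[
\|w\|_{C^{1,\hat\beta}(\overline Q_{1/2})}\le C\|w\|_{L^\infty(Q_1)}.
\]
\end{prop}

The next two observations are standard (cf. \cite{D,KT}).

\begin{prop}\label{basic}
{\rm(i)} A function $u\in C(\OT)$ solves \eqref{E} if and only if $\varphi\le u\le\psi$ and
\[
u_t+F[u]\le f\ \text{ in }\{u>\varphi\},\qquad u_t+F[u]\ge f\ \text{ in }\{u<\psi\}.
\]
{\rm(ii)} Let $w\in C(Q)$ and $h$ be nonnegative. If $\LL^-_\mu w\le h$ in $\{w>0\}$, then $\LL^-_\mu w\le h$ in $Q$.
\end{prop}

\begin{proof}
(i) Every nonempty relatively open set contains a point where a paraboloid touches $u$ from above, and a point where one touches from below. The left side of \eqref{E} is at least $u-\psi$ and at most $u-\varphi$. Hence, for a solution, the sets $\{u>\psi\}$ and $\{u<\varphi\}$ are empty. Now suppose that $\varphi\le u\le\psi$. The subsolution condition for \eqref{E} holds automatically where $u=\varphi$, and elsewhere it is the condition for $u_t+F[u]\le f$. The supersolution condition is treated in the same way.

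(ii) A function touching $w$ from above at one of its zeros also touches the solution $0$ from above.
\end{proof}

Stability under limits is known (cf. \cite[Theorem 6.1]{CKS}). The version we need, with unbounded $\mu$, follows directly from the maximum principle.

\begin{prop}\label{stab}
Let $H_k$ satisfy \eqref{AF} in $Q$ with coefficients $\mu_k$ bounded in $L^q(Q)$. Suppose that $(u_k)_t+H_k[u_k]\le0$ in $Q$, that $u_k\to u$ locally uniformly, and that
\[
(H[\eta]-H_k[\eta])^+\to0\ \text{ in }L^p_{\mathrm{loc}}(Q)\quad\text{for every }\eta\in W^{2,1}_{p,\mathrm{loc}}(Q).
\]
Then $u_t+H[u]\le0$ in $Q$. The symmetric statement holds for supersolutions.
\end{prop}

\begin{proof}
If not, then after a translation there are $\eta$ and $c>0$ such that, for all small $r$,
\[
u-\eta\le(u-\eta)(0)=0\ \text{ in }\overline Q_r,\qquad \eta_t+H[\eta]\ge(1+2n\Lambda)c\ \text{ a.e. in }Q_r.
\]
By \eqref{AF}, the function $w_k:=u_k-\eta-c(|x|^2-t)$ satisfies
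\[
\LL^-_{\mu_k}w_k\le(H[\eta]-H_k[\eta])^++2cr\mu_k\quad\text{in }Q_r.
\]
Apply Proposition \ref{ABP} and H\"older's inequality, and let $k\to\infty$. Since $w_k(0)\to0$ and $|x|^2-t\ge r^2$ on $\partial_pQ_r$, we get
\[
0\le-cr^2+Ccr^{3-\frac{n+2}q},
\]
with $C$ independent of $r$. This fails for small $r$ because $q>n+2$.
\end{proof}

\begin{rem}
In \cite{T}, one tests at local extrema relative to $\OT$. Propositions \ref{ABP} and \ref{basic} hold under that convention too, so the last proof, applied to a constant sequence, shows that the two conventions give the same solutions of \eqref{E}.
\end{rem}

\subsection{Main results}

Conditions \eqref{Apq}--\eqref{Aob} are assumed in all three theorems, which correspond to Theorems 2.9--2.11 of \cite{T}. The first two use
\begin{equation}\label{Ag}
\varphi,\psi\in C(\cOT),\qquad g\in C(\partial_p\OT),\qquad\varphi\le g\le\psi\ \text{ on }\partial_p\OT.
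\end{equation}
The first also requires constants $R_0,\Theta_0>0$ such that
\begin{equation}\label{Abd}
|B_r(x)\setminus\Omega|\ge\Theta_0r^n\quad\text{for }x\in\partial\Omega,\ 0<r<R_0.
\end{equation}
Let $\alpha_0:=\min\{1,2-\frac{n+2}p\}$.

\begin{thm}\label{T1}
Under \eqref{Ag} and \eqref{Abd}, all solutions $u\in C(\cOT)$ of \eqref{E} with $u=g$ on $\partial_p\OT$ have a common modulus of continuity in $\cOT$. It depends only on $n,\lambda,\Lambda,p,q,R_0,\Theta_0$, on bounds for $\|f\|_{L^p}$, $\|\mu\|_{L^q}$, $\|\varphi\|_{L^\infty}$, $\|\psi\|_{L^\infty}$, and on a common modulus of continuity of $\varphi,\psi,g$. If these three functions are of class $C^{\alpha_1}$, it can be taken to be $Cr^{\alpha_2}$ with $0<\alpha_2\le\min\{\alpha_0,\alpha_1\}$.
\end{thm}

\begin{thm}\label{T2}
If \eqref{Ag} holds and $\Omega$ satisfies a uniform exterior cone condition, then \eqref{E} has a solution $u\in C(\cOT)$ with $u=g$ on $\partial_p\OT$.
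\end{thm}

For the gradient estimate, we put $\beta_0:=1-\frac{n+2}p$ and
\begin{align*}
\OT^r&:=\{x\in\Omega:\dist(x,\partial\Omega)>r\}\times(r^2,T],\\
N[u]&:=\{z\in\OT:\varphi(z)<u(z)<\psi(z)\},\\
N_r[u]&:=\{z\in\OT^r:\dist(z,\OT\setminus N[u])>r\},\\
\theta(z,z')&:=\sup_{X\in S^n}\frac{|F(z,0,X)-F(z',0,X)|}{1+\|X\|}.
\end{align*}

\begin{thm}\label{T3}
Let $p>n+2$ and $\varphi,\psi\in C^{1,\beta_1}(\OT)$ with $\beta_1\in(0,1)$. Let
\[
0<\beta<\min\{\hat\beta,\beta_0\},\qquad\beta\le\beta_1.
\]
There is $\delta_0=\delta_0(n,\lambda,\Lambda,p,\beta)>0$ with the following property. If $\e>0$, $u\in C(\OT)$ solves \eqref{E}, and
\begin{equation}\label{Aosc}
\frac1r\|\theta(z,\cdot)\|_{L^{n+2}(Q_r(z))}\le\delta_0\quad\text{for }r\in(0,\e]\text{ and }z\in N_r[u],
\end{equation}
then $Du$ exists at every point of $\OT^\e$, and
\[
|Du(z)|\le C,\qquad|Du(z)-Du(z')|\le C\,d(z,z')^\beta\quad\text{for }z,z'\in\OT^\e.
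\]
The constant $C$ depends only on $n,\lambda,\Lambda,p,\beta,\e$, the $L^p$ norms of $f$ and $\mu$, and the $C^{1,\beta_1}$ norms of the obstacles.
\end{thm}

\begin{rem}\label{correction}
The condition printed in \cite[Theorem 2.11]{T} has $N_\e[u]$ in place of $N_r[u]$. Condition \eqref{Aosc} is exactly that condition imposed for every parameter in $(0,\e]$ instead of for $\e$ alone. The proof in \cite{T} also needs these smaller scales, since its last step applies the interior estimate on cylinders arbitrarily close to the coincidence set. The Appendix shows that the conclusion fails with $N_\e[u]$. As in \cite{T}, nothing is required of $\theta$ on cylinders centered in the coincidence set.
\end{rem}

\section{Global equi-continuity estimates}

\subsection{Local estimates}

If $u$ oscillates much more than the obstacles in a cylinder, then its upper values avoid $\varphi$ and its lower values avoid $\psi$. The usual oscillation argument then applies, both inside and at the boundary. For a fixed $z\in\OT$, write
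\[
\omega(r):=\osc_{Q_r(z)\cap\OT}u.
\]

\begin{lem}\label{osc}
Let $u\in C(\cOT)$ solve \eqref{E}. Let $\nu\in(0,\frac12]$, let $r\le1$ satisfy $r^{1-\frac{n+2}q}\|\mu\|_{L^q(\OT)}\le\kappa_0$, and put $Q:=Q_{Lr}(z)$. Suppose that
\[
\text{\rm(a)}\ \ Q\subset\OT\qquad\text{or}\qquad\text{\rm(b)}\ \ |J_r(z)\setminus\OT|\ge\nu|J_r|.
\]
Let $\sigma$ bound the oscillations of $\varphi$ and $\psi$ on $Q\cap\OT$ and, in case {\rm(b)}, that of $u$ on $Q\cap\partial_p\OT$. Then
\[
\omega(r)\le\gamma\,\omega(Lr)+r^{\alpha_0}\|f\|_{L^p(\OT)}+3\sigma,\qquad\gamma:=1-\frac{\nu^{1/\e_0}}{3C_0}.
\]
\end{lem}

\begin{proof}
Let $m$ and $M$ be the infimum and supremum of $u$ on $Q\cap\OT$, and let $h:=(M-m)/3$. We may assume that $h>\sigma$. Since $\varphi\le u\le\psi$, we have $\varphi<m+h<M-h<\psi$ in $Q\cap\OT$. By Proposition \ref{basic}(i), each of the functions
\[
(u-M+h)^+\quad\text{and}\quad(m+h-u)^+
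\]
satisfies $\LL^-_\mu w\le|f|$ where it is positive. Both take values in $[0,h]$.

In case (a), let $w$ be one of them that vanishes on at least half of $J_r(z)$. In case (b), one of them vanishes on $Q\cap\partial_p\OT$, because $u$ oscillates there by less than $h$. Call it $w$, and extend $w,f,\mu$ by zero to $Q$.

In both cases $w\in C(Q)$ vanishes on a subset of $J_r(z)$ of measure at least $\nu|J_r|$, and $\LL^-_\mu w\le|f|$ in $Q$ by Proposition \ref{basic}(ii). Proposition \ref{WH}, applied to $h-w$, gives
\[
\nu^{1/\e_0}h\le C_0\Big(h-\sup_{Q_r(z)}w+r^{\alpha_0}\|f\|_{L^p(\OT)}\Big).
\]
Since $\omega(r)\le2h+\sup_{Q_r(z)}w$, the lemma follows.
\end{proof}

We recall the elementary Lemma 8.23 of \cite{GT}. If $\tau,\gamma\in(0,1)$, and nondecreasing functions $\omega,e\ge0$ satisfy $\omega(\tau r)\le\gamma\omega(r)+e(r)$ for $r\le r_0$, then
\begin{equation}\label{iter}
\omega(r)\le C\big((r/r_0)^\alpha\omega(r_0)+e(\sqrt{rr_0})\big)\quad\text{for }r\le r_0,
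\end{equation}
where $C,\alpha>0$ depend only on $\tau,\gamma$. Of two distinct points $z,z'$, the earlier one, say $z'$, lies in $Q_{2d(z,z')}(z)$. Thus case (a) yields the following.

\begin{cor}\label{local}
Let $u_k\in C(\overline Q_{2R})$ be uniformly bounded solutions of problems of the form \eqref{E} in $Q_{2R}$, with the same $\lambda,\Lambda,p,q$. If $\|f_k\|_{L^p}$ and $\|\mu_k\|_{L^q}$ are bounded and the obstacles have a common modulus of continuity, then $\{u_k\}$ is equi-continuous in $\overline Q_R$.
\end{cor}

\subsection{Equi-continuity up to $\partial_p\OT$}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\sigma_0$ be a common modulus of $\varphi,\psi,g$. Fix $z=(x,t)\in\OT$ and a small $r$. If $Q_{r/2}(z)\subset\OT$, then (a) holds at the radius $r/(2L)$. Otherwise, either $t<r^2/4$, so that $J_r(z)$ misses $\OT$, or $B_{r/2}(x)$ meets $\partial\Omega$, so that $|B_r(x)\setminus\Omega|\ge\Theta_0(r/2)^n$. Then (b) holds at the radius $r$, with $\nu=\nu(n,\Theta_0)$. In all cases,
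\[
\omega\Big(\frac r{2L}\Big)\le\gamma\,\omega(Lr)+r^{\alpha_0}\|f\|_{L^p(\OT)}+3\sigma_0(3Lr).
\]
Since $u$ is bounded by the obstacles, both assertions follow from \eqref{iter}.
\end{proof}

\section{Existence results}

A solution of a penalized equation is an exact solution of an obstacle problem with slightly displaced obstacles. For this reason one passage to the limit is enough.

As in \cite{T}, we use the following consequence of \cite[Theorem 2.1]{CKLS} and \cite[Lemma 2.9]{CKS}. Let $\Omega$ satisfy a uniform exterior cone condition. Let $H(z,s,\xi,X)$ be continuous on $\cOT\times\R\times\R^n\times S^n$, nondecreasing and uniformly Lipschitz in $s$, and let it satisfy \eqref{AF} for each $s$ with a fixed constant $\mu$. Then $u_t+H(z,u,Du,D^2u)=0$ has an $L^p$-viscosity solution in $C(\cOT)$ with any given continuous values on $\partial_p\OT$.

\begin{proof}[Proof of Theorem \ref{T2}]
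Outside $\OT$, set $F:=\PP^+$ and $f:=\mu:=0$. Let $F_k,f_k,\mu_k$ be the mollifications in $z$ at scale $1/k$, and put $H:=F-f$, $H_k:=F_k-f_k$. Then $F_k$ satisfies \eqref{AF} with the bounded coefficient $\mu_k$, and the norms of $f_k,\mu_k$ do not exceed those of $f,\mu$. Moreover,
\begin{equation}\label{conv}
H_k[\eta]\to H[\eta]\ \text{ in }L^p_{\mathrm{loc}}\quad\text{for }\eta\in W^{2,1}_{p,\mathrm{loc}}.
\end{equation}
Indeed, $F_k(z,\cdot,\cdot)\to F(z,\cdot,\cdot)$ at each common Lebesgue point $z$ of $\mu$ and of the functions $F(\cdot,\xi,X)$ with rational $(\xi,X)$. Also $|F_k[\eta]|\le C\|D^2\eta\|+\mu_k|D\eta|$, and this bound converges in $L^p_{\mathrm{loc}}$ by the parabolic Sobolev embedding, since $q>n+2$ and $q\ge p$.

Choose smooth functions $a_k,b_k$ with
\[
\varphi-\tfrac2k\le a_k\le\varphi-\tfrac1k,\qquad\psi+\tfrac1k\le b_k\le\psi+\tfrac2k\quad\text{in }\cOT,
\]
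and then $m_k$ such that $m_k/k>\max_{\cOT}|\eta_t+H_k[\eta]|$ for $\eta=a_k,b_k$. Let $u_k$ solve
\[
u_t+H_k[u]+m_k(u-\psi)^+-m_k(\varphi-u)^+=0\ \text{ in }\OT,\qquad u=g\ \text{ on }\partial_p\OT.
\]
A positive maximum of $u_k-b_k$ would be attained in $\OT$, and there we would have $(b_k)_t+H_k[b_k]+m_k/k\le0$. Hence $u_k\le b_k$, and likewise $u_k\ge a_k$.

It follows that $\varphi_k:=\min\{\varphi,u_k\}$ and $\psi_k:=\max\{\psi,u_k\}$ converge uniformly to $\varphi$ and $\psi$. In particular, they have a common modulus of continuity. The penalty is nonnegative in $\{u_k>\varphi_k\}$ and nonpositive in $\{u_k<\psi_k\}$. By Proposition \ref{basic}(i), $u_k$ therefore solves \eqref{E} with the data $F_k,f_k,\varphi_k,\psi_k$.

The cone condition implies \eqref{Abd}. By Theorem \ref{T1}, a subsequence converges uniformly to some $u$, with $\varphi\le u\le\psi$ and with boundary values $g$. By \eqref{conv} and Proposition \ref{stab}, applied locally in $\{u>\varphi\}$ and in $\{u<\psi\}$, the function $u$ satisfies the inequalities of Proposition \ref{basic}(i).
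\end{proof}

\section{Local H\"older continuity of the space derivative}

In this section $p>n+2$ and $0<\beta<\min\{\hat\beta,\beta_0\}$. Since the domain is bounded, we may take $q=p$. Test functions now have locally bounded space derivatives. We write $\BB_r(z):=\{z':d(z,z')\le r\}$.

\subsection{Estimates at an arbitrary point}

Theorem \ref{T3} will be read off from the next statement, in which $Q_1$ plays the role of $\OT$. The origin may or may not be a coincidence point.

\begin{prop}\label{point}
There are $\delta_0,C>0$, depending only on $n,\lambda,\Lambda,p,\beta$, with the following property. Let $u$ solve \eqref{E} in $Q_1$, and suppose that
\begin{itemize}
\item[\rm(i)] $\|u\|_{L^\infty(Q_1)}$, $\|f\|_{L^p(Q_1)}$ and $\|\mu\|_{L^p(Q_1)}$ are at most $1$;
\item[\rm(ii)] there are affine functions $\ell^\varphi,\ell^\psi$ with $|\varphi-\ell^\varphi|\le r^{1+\beta}$ and $|\psi-\ell^\psi|\le r^{1+\beta}$ in $Q_r$ for all $r\le1$;
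\item[\rm(iii)] $\|\theta(z,\cdot)\|_{L^{n+2}(Q_r(z))}\le\delta_0r$ whenever $\BB_r(z)\subset N[u]$.
\end{itemize}
Then there is an affine function $\ell$ such that $|D\ell|\le C$ and $|u-\ell|\le Cr^{1+\beta}$ in $Q_r$ for all $r\le1$.
\end{prop}

Two short lemmas precede the proof. The first involves no equation. We call the numbers $1,\frac12,\frac14,\dots$ dyadic, and we set
\[
E_r(u):=\min_{\ell\text{ affine}}\ \sup_{Q_r}|u-\ell|.
\]

\begin{lem}\label{tele}
Let $|u|\le1$ in $Q_1$, let $A\ge1$, and let $\rho$ be dyadic. Suppose that $E_r(u)\le Ar^{1+\beta}$ for all dyadic $r\ge\rho$. Then a minimizer $\ell_\rho$ for $E_\rho(u)$ satisfies, with $C=C(\beta)$,
\[
|\ell_\rho(0)|+|D\ell_\rho|\le CA,\qquad\sup_{Q_r}|u-\ell_\rho|\le CAr^{1+\beta}\quad\text{for }\rho\le r\le1.
\]
\end{lem}

\begin{proof}
For dyadic $s>\rho$, let $\ell_s$ be a minimizer for $E_s(u)$. Then $|\ell_s-\ell_{s/2}|\le2As^{1+\beta}$ in $B_{s/2}$, and so $|\ell_s-\ell_{s/2}|\le4As^\beta r$ in $B_r$ for $r\ge s$. For dyadic $r$, summation over $\rho<s\le r$ gives $|\ell_r-\ell_\rho|\le CAr^{1+\beta}$ in $B_r$. This proves the second estimate for dyadic $r$, hence for all $r$. The first estimate follows by taking $r=1$.
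\end{proof}

The second lemma is a Liouville theorem in $\Sigma:=\R^n\times(-\infty,0]$.

\begin{lem}\label{liouville}
Let $w\ge0$ satisfy $\LL^-_0w\le0\le\LL^+_0w$ in $\Sigma$, and suppose that $\sup_{Q_R}w=o(R^2)$ as $R\to\infty$. If $w$ vanishes at a point $(x_0,t_0)$, then $w\equiv0$.
\end{lem}

\begin{proof}
If $w(x,t)=0$, then Proposition \ref{WH} and continuity give $w=0$ on $B_r(x)\times\{t-10r^2\}$ for every $r>0$. Fix $t_1<t_0$, and use this $j$ times with $10jr^2=t_0-t_1$. We get $w(\cdot,t_1)=0$ in $B_{jr}(x_0)$. As $jr\to\infty$ when $j\to\infty$, we have $w(\cdot,t_1)\equiv0$.

For $c>0$, the function $\eta:=c\big(|x|^2+(2n\Lambda+1)(t-t_1)\big)$ satisfies $\LL^-_0\eta=c>0$. By the growth assumption, $w-\eta$ attains its maximum over $\R^n\times[t_1,0]$. Since $\LL^-_0w\le0$, it can do so only at time $t_1$. Thus $w\le\eta$ for $t\ge t_1$. Let $c\to0$, and then $t_1\to-\infty$.
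\end{proof}

We also record how the problem scales. Given a point $z_0$, numbers $r\le1$ and $h\ge r^2$, and an affine function $\ell$, put $\tilde z:=z_0+(rx,r^2t)$ and
\begin{equation}\label{scale}
v(z):=\frac{(u-\ell)(\tilde z)}h,\quad\Phi(z):=\frac{(\varphi-\ell)(\tilde z)}h,\quad\Psi(z):=\frac{(\psi-\ell)(\tilde z)}h.
\end{equation}
Then $v$ solves \eqref{E} with obstacles $\Phi,\Psi$, and with $F-f$ replaced by
\[
H(z,\xi,X):=\frac{r^2}h\Big\{F\Big(\tilde z,D\ell+\frac hr\xi,\frac h{r^2}X\Big)-f(\tilde z)\Big\}.
\]
This operator satisfies \eqref{AF} with $\tilde\mu(z):=r\mu(\tilde z)$, and the new inhomogeneous term is $-H(\cdot,0,O)$. Setting
\[
G(z,X):=\frac{r^2}hF\Big(\tilde z,0,\frac h{r^2}X\Big),\qquad e(z):=\frac{r^2}h\big(|f|+|D\ell|\mu\big)(\tilde z),
\]
we have
\begin{gather}
|H(z,\xi,X)-G(z,X)|\le\tilde\mu(z)|\xi|+e(z),\qquad\PP^-\le G(z,\cdot)\le\PP^+,\label{s1}\\
\|\tilde\mu\|_{L^p}\le r^{\beta_0}\|\mu\|_{L^p},\qquad\|e\|_{L^p}\le\frac{r^{1+\beta_0}}h\big(\|f\|_{L^p}+|D\ell|\,\|\mu\|_{L^p}\big),\label{s2}\\
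|G(z,X)-G(z',X)|\le\theta(\tilde z,\tilde z')(1+\|X\|).\label{s3}
\end{gather}

\begin{proof}[Proof of Proposition \ref{point}]
It is enough to find $\delta_0$ and $A\ge1$ such that $E_r(u)\le Ar^{1+\beta}$ for all dyadic $r$. Indeed, by Lemma \ref{tele}, we can then take for $\ell$ any limit point of $\ell_\rho$ as $\rho\to0$. Suppose, then, that for each $k\ge1$ the choice $\delta_0=1/k$, $A=k$ fails for some solution $u_k$, with data depending on $k$.

\smallskip
\emph{The blow-up.} Let $r_k$ be the largest dyadic number for which
\[
A_k:=r_k^{-1-\beta}E_{r_k}(u_k)>k,
\]
and let $\ell_k$ be a minimizer for $E_{r_k}(u_k)$. Since $|u_k|\le1$, we have $r_k\to0$. Apply \eqref{scale} with $z_0=0$, $r=r_k$, $h=A_kr_k^{1+\beta}$ and $\ell=\ell_k$, and give the resulting objects the index $k$. Lemma \ref{tele}, with $A=A_k$ and $\rho=r_k$, shows that $|D\ell_k|\le CA_k$ and
\begin{equation}\label{growth}
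E_1(v_k)=1,\qquad\sup_{Q_R}|v_k|\le CR^{1+\beta}\quad\text{for }1\le R\le1/r_k.
\end{equation}
By \eqref{s2}, we have $\|\tilde\mu_k\|_{L^p}+\|e_k\|_{L^p}\le Cr_k^{\beta_0-\beta}\to0$. Hence, by \eqref{s1},
\begin{equation}\label{lower}
H_k[\eta]-G_k(\cdot,D^2\eta)\to0\ \text{ in }L^p_{\mathrm{loc}}\quad\text{for every test function }\eta.
\end{equation}

\smallskip
\emph{The limit.} By (ii), there are affine functions $a_k$ with $|\Phi_k-a_k|\le R^{1+\beta}/k$ in $Q_R$ for $R\le1/r_k$. They are locally uniformly bounded above, because $\Phi_k\le v_k$. In particular, $a_k(0)+|Da_k|\le C$. Along a subsequence, either $a_k(0)$ is bounded and $a_k$ converges, or $a_k(0)\to-\infty$. In the latter case $a_k(x)=\frac12(a_k(0)+a_k(2x))\to-\infty$ locally uniformly. Arguing in the same way for $\Psi_k$, we may assume that
\[
\Phi_k\to\Phi,\qquad\Psi_k\to\Psi\qquad\text{locally uniformly in }\Sigma,
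\]
where $\Phi$ is affine or identically $-\infty$, and $\Psi$ is affine or identically $+\infty$.

In a fixed cylinder, an obstacle with an infinite limit is eventually not touched, and it can be replaced there by a constant independent of $k$. Corollary \ref{local} therefore applies in every cylinder. Along a further subsequence, $v_k\to v$ locally uniformly in $\Sigma$, and \eqref{growth} gives
\begin{equation}\label{limit}
\Phi\le v\le\Psi,\qquad E_1(v)=1,\qquad\sup_{Q_R}|v|\le CR^{1+\beta}\quad\text{for }R\ge1.
\end{equation}
We reach a contradiction by showing that $E_1(v)=0$.

\smallskip
\underline{Case I: $v$ touches $\Phi$ or $\Psi$.} By \eqref{s1}, \eqref{lower} and Proposition \ref{stab},
\[
\LL^-_0v\le0\ \text{ in }\{v>\Phi\},\qquad\LL^+_0v\ge0\ \text{ in }\{v<\Psi\}.
\]
Both inequalities hold in all of $\Sigma$. For an infinite obstacle there is nothing to prove, and for an affine one we apply Proposition \ref{basic}(ii) to $v-\Phi$ or $\Psi-v$. Lemma \ref{liouville}, applied to whichever of these two differences has a zero, shows that $v$ is affine.

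\smallskip
\underline{Case II: $\Phi<v<\Psi$ in $\Sigma$.} Let $\theta_k(z,z')$ denote $\theta(\tilde z,\tilde z')$ for the $k$-th problem. It is symmetric and satisfies the triangle inequality. For $z=(x,t)$ with $t<0$, put $U_z:=Q_{\sqrt{-t}}(z)$. On the compact set $\BB_{\sqrt{-t}}(z)\subset\Sigma$ we have $\Phi_k<v_k<\Psi_k$ for large $k$. So (iii), which is scale invariant, gives $\theta_k(z,\cdot)\to0$ in $L^{n+2}(U_z)$.

If $z'$ is close to $z$, then $|U_z\cap U_{z'}|>0$. Averaging $\theta_k(z,z')\le\theta_k(z,\cdot)+\theta_k(z',\cdot)$ over this set, we see that $\theta_k(z,z')\to0$. Thus the equivalence relation ``$\theta_k(z,z')\to0$'' has open classes in the connected set $\{t<0\}$, and so it holds for all pairs of points there.

The functions $G_k((0,-1),\cdot)$ are uniformly Lipschitz and vanish at $O$. Along a subsequence they converge to some $G$ as in Proposition \ref{Wang}. By \eqref{s3}, $G_k(z,X)\to G(X)$ for all $X$ and all $z$ with $t<0$. Dominated convergence and \eqref{lower} now give $H_k[\eta]\to G(D^2\eta)$ in $L^p_{\mathrm{loc}}$ for every test function $\eta$. By Proposition \ref{stab},
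\[
v_t+G(D^2v)=0\quad\text{in }\Sigma.
\]
Proposition \ref{Wang}, scaled to $Q_R$, and \eqref{limit} yield
\[
E_1(v)\le CR^{-1-\hat\beta}\sup_{Q_R}|v|\le CR^{\beta-\hat\beta}\to0\quad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\subsection{Estimates on the space derivative}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta_0$ from Proposition \ref{point}. Choose $0<\rho\le\min\{\e,1\}$ with $\rho^{\beta_0}\|\mu\|_{L^p(\OT)}\le1$, and let
\[
h:=1+\|f\|_{L^p(\OT)}+2\|\varphi\|_{C^{1,\beta_1}(\OT)}+2\|\psi\|_{C^{1,\beta_1}(\OT)}.
\]
For $z\in\OT^\e$, apply \eqref{scale} with $z_0=z$, $r=\rho$, this $h$, and $\ell=0$. The new problem in $Q_1$ satisfies (i) by \eqref{s2} and $\varphi\le u\le\psi$, and it satisfies (ii) because $\beta\le\beta_1$. It satisfies (iii) by \eqref{s3} and \eqref{Aosc}, since $\BB_r(z')\subset N[u]$ implies $z'\in N_r[u]$. Hence there is an affine function $\ell_z$ with
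\[
|D\ell_z|\le C,\qquad|u-\ell_z|\le Cr^{1+\beta}\ \text{ in }Q_r(z)\quad\text{for }r\le\rho.
\]
In particular, $Du(z)$ exists and equals $D\ell_z$.

Let $z,z'\in\OT^\e$ be distinct, with $z'$ not later than $z$, and put $r:=d(z,z')$. If $r\le\rho/2$, then $|\ell_z-\ell_{z'}|\le Cr^{1+\beta}$ in $Q_r(z')\subset Q_{2r}(z)$, and therefore $|Du(z)-Du(z')|\le Cr^\beta$. If $r>\rho/2$, the same inequality follows from the bound on $Du$.
\end{proof}

\section{Appendix: The oscillation hypothesis near the coincidence set}

We justify Remark \ref{correction}; nothing above depends on this section. The coefficient is read off from a homogeneous function, a device familiar from Safonov's elliptic example \cite{Sa}. After a shift in time, we take $\OT=Q_1$.

\begin{prop}
Let $n=2$, $f=\mu=0$, $\varphi=0$ and $\psi=1$. There is a measurable $a:Q_1\to[\frac1{12},2]$ such that, for $F=-a(z)\mathrm{Tr}X$ and every $\e\in(0,1)$, problem \eqref{E} has a solution $u$ for which $N_\e[u]$ is empty and $u(\cdot,0)$ is not differentiable at $0$.
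\end{prop}

Thus the condition with $N_\e[u]$ holds for every $\delta_0$, while $Du$ does not exist at a point of $\OT^\e$.

\begin{proof}
Write $r=|x|$, $s=r^2$ and $\tau=-t$. The function $W:=(s-\tau)(s+\tau)^{-1/2}$ satisfies $W(x,0)=|x|$ and
\[
W_t=\frac{3s+\tau}{2(s+\tau)^{3/2}},\qquad\Delta W=\frac{s^2+s\tau+6\tau^2}{(s+\tau)^{5/2}}.
\]
Hence $W_t=a\Delta W$ for $t<0$, where
\[
a:=\frac{3s^2+4s\tau+\tau^2}{2s^2+2s\tau+12\tau^2}\in\Big[\frac1{12},2\Big],\qquad a(0,0):=1.
\]
Both $a$ and $W$ are smooth in $\overline Q_1$ away from the origin.

Let $\chi:[-1,0]\to[0,\frac15]$ be smooth, zero for $t\le-\e^2$, and positive for $t>-\e^2$. Let $u$ solve the linear problem
\[
u_t=a\Delta u\ \text{ in }B_1\times(-1,0),\qquad u_r=\chi(t)\ \text{ for }r=1,\qquad u(\cdot,-1)=0.
\]
It is radial, smooth for $t<0$, and zero for $t\le-\e^2$. By comparison, $0\le u\le\frac15\big(\frac12r^2+4(t+1)\big)<1$. Corollary \ref{local} and Proposition \ref{stab}, applied to the translates $u(x,t-\frac1k)$, show that $u$ extends continuously to $Q_1$ and solves $u_t=a\Delta u$ there. So $u$ solves \eqref{E}. Every point of $Q_1$ is within distance $\e$ of $Q_1\cap\{t\le-\e^2\}$, where $u=\varphi$. Thus $N_\e[u]$ is empty.

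For $t<0$, both $Z=u_r/r$ and $Z=W_r/r$ satisfy
\[
Z_t=a\Big(Z_{rr}+\frac3rZ_r\Big)+a_rZ_r+\frac{2a_r}rZ.
\]
For radial functions on $\R^4$, this is a uniformly parabolic equation whose coefficients are smooth for $t<0$. By the strong maximum principle, $u_r/r>0$ for $-\e^2<t<0$. Together with the lateral condition, this gives $c>0$ such that $u_r/r\ge cW_r/r$ on the parabolic boundary of $\{r<1,\ -\e^2/2<t<0\}$. By comparison, the same inequality holds inside. Integrating in $r$ and letting $t\to0$, we obtain
\[
u(x,0)-u(0,0)\ge c|x|\quad\text{for }x\in B_1,
\]
which excludes differentiability at $0$.
\end{proof}

\end{document}
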